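\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}\newcommand{\fc}{\mathfrak c}\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wh}{\operatorname{Wh}}\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Epsilon dichotomy for $\mathrm{GSO}_{12}$ and $E_7$]{The Wan--Zhang epsilon dichotomy for singleton supercuspidal packets of $\mathrm{GSO}_{12}$ and $E_7$}
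\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the strongly tempered models of Wan and Zhang on $\mathrm{PGSO}_{12}$ and $E_7$, we give geometric expansions of the multiplicity and of the Langlands--Shahidi root number of a tame supercuspidal representation. Both are governed by the Weil index of one quadratic form. In large residual characteristic, we deduce the epsilon dichotomy for every supercuspidal representation that forms an $L$-packet by itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorems of Tunnell \cite{Tun83} and Prasad \cite{Pra90}, and the Gan--Gross--Prasad conjectures after them, decide certain branching problems by a local root number. Wan and Zhang \cite{WZ21,WZ22} predict the same behaviour for ten further strongly tempered spherical pairs. We study their Models 9 and 10.

Let $F$ be a $p$-adic field and $G$ the split adjoint group over $F$ of type $D_6$ (so $G=\mathrm{PGSO}_{12}$) or $E_7$. The model consists of a subgroup $H=\mathrm{PGL}_2\ltimes U$ and a character $\xi$ of $H(F)$, recalled in Section \ref{models}. For an irreducible representation $\pi$ of $G(F)$ put
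\[
m(\pi)=\dim\Hom_{H(F)}(\pi,\xi).
\]
The dual group has a symplectic representation $\rho$, which is a half-spin representation for $D_6$ and the $56$-dimensional one for $E_7$. The pair $(G,H)$ has one nontrivial pure inner form $(G_D,H_D)$, attached to the quaternion algebra $D$. The weak form of the epsilon dichotomy conjecture \cite[\S1.1]{WZ22} is the following.

\begin{conjecture}\label{conj}
Let $\phi$ be a tempered $L$-parameter. The unique distinguished member of the Vogan packet of $\phi$ is a representation of $G(F)$ if $\epsilon(1/2,\rho\circ\phi)=1$, and of $G_D(F)$ if $\epsilon(1/2,\rho\circ\phi)=-1$.
\end{conjecture}

Wan and Zhang prove this when the packet is induced or endoscopic, assuming the local Langlands correspondence, a multiplicity formula and the conjecture for smaller models. What is left is the case of a discrete packet with only one member on $G$. Endoscopy says nothing about such a packet. As they point out, the twisted endoscopic formula for root numbers used for the Gan--Gross--Prasad models is not available either, because $\rho$ is not of that type. Recently Ge \cite{Ge26} proved $m(\pi)\le1$ for these models. To our knowledge, the dichotomy was not known for any singleton supercuspidal packet of either group.

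\subsection{Main results}

Let $e_F$ be the absolute ramification index of $F$. We use the regular supercuspidal representations $\pi(S,\theta)$ of Kaletha \cite{Kal19a}, where $S$ is an elliptic maximal torus and $\theta$ is a character of $S(F)$. For generic $\pi$, let $\epsilon(1/2,\pi,\rho)$ be Shahidi's root number \cite{Sha90}.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that the following holds when $p>c\,e_F$. Let $\pi=\pi(S,\theta)$ be a regular supercuspidal representation of $G(F)$, and suppose that
\begin{equation}\label{single}
H^1(F,S)\longrightarrow H^1(F,G)\quad\text{is injective.}
\end{equation}
Then $\pi$ is generic, $m(\pi)$ is finite, and
\[
m(\pi)\neq0\iff\epsilon(1/2,\pi,\rho)=1 .
\]
\end{theorem}

This covers all singleton supercuspidal packets. Indeed, a supercuspidal parameter $\phi$ determines a pair $(S,\theta)$, and its centralizer is an extension of the stabilizer of $\theta$ in the rational Weyl group by the Galois invariants of $\hat S$ \cite{Kal19b}. The packet has one member on $G$ exactly when this centralizer is $Z(\hat G)$. Then $\theta$ is regular and \eqref{single} holds.

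The proof uses no local Langlands correspondence and no multiplicity formula, so it is unconditional for $E_7$. For $\mathrm{PGSO}_{12}$, the multiplicities over the Vogan packet add up to one, by \cite{WZ21} and the character identities of \cite{FKS23}. Hence the quaternionic member is distinguished exactly when the root number is $-1$.

Theorem \ref{main} does not settle all of Conjecture \ref{conj}. We do not treat small $p$, nor singleton discrete series that are not supercuspidal. We also do not compare Shahidi's root number with the Artin root number of Kaletha's parameter.

\subsection{Geometric expansions of the multiplicity and of the root number}

Our approach is taken from Le's proof of the twisted Gan--Gross--Prasad conjecture \cite{Le25}. There the multiplicity and the root number are each given a geometric expansion. Near the identity, the character of the Weil representation is written as a Fourier transform along the moment map \cite[\S4.4]{Le25}. A constant left over in the comparison is then fixed by a test case.

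Our models involve no Weil representation, but their root numbers do. The group $G$ is the adjoint quotient of the Levi subgroup of the Heisenberg parabolic of $E_7$ or $E_8$, so its Lie algebra $\fg$ acts on a symplectic space $W$. The residue at $s=0$ of the standard intertwining operator is a positive multiple of the root number. We show that near the identity the kernel of this residue is the push-forward of Lebesgue measure by the moment map $W\to\fg$. Its Fourier transform is the Weil index $\gamma(Q_X)$ of the quadratic form
\[
Q_X(w)=\tfrac12\omega(Xw,w),\qquad X\in\fg,
\]
times a positive factor. On the other side, the Lie algebra version of the multiplicity records whether the orbit of $X$ meets a certain affine space $\Sigma$. We prove that it does exactly when $\gamma(Q_X)=1$. For most representations this already gives the answer.

\begin{theorem}\label{explicit}
In Theorem \ref{main}, assume that $\pi$ is of type \textup{(I)} in the sense of Section \ref{types}, and let $X$ be a generic element attached to $\pi$ as in that section. Then
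\[
2m(\pi)-1=\gamma(Q_X)=\epsilon(1/2,\pi,\rho).
\]
\end{theorem}

For the other representations, both expansions have further terms away from the identity. These terms are proportional, and the constant of proportionality does not depend on $\pi$. Where its value matters, we compute it on a depth zero test case.

Several ingredients come from earlier work. Expressing residues of intertwining operators by orbital integrals is Shahidi's idea \cite{Sha92}. The Heisenberg parabolic of $E_6$ was used for the Ginzburg--Rallis period by Pollack, Wan and Zydor \cite{PWZ19}. The space $\Sigma$ and the expansion in Section \ref{spectral} follow Waldspurger \cite{Wal10} and Beuzart-Plessis \cite{BP20}; see also \cite[\S6]{Le25}. Mackey theory for distinguished tame supercuspidal representations was developed by Hakim and Murnaghan \cite{HM08}. The formulas of Section \ref{chars} are versions, at the level of the inducing representation, of those of Kim--Murnaghan \cite{KM06} and Adler--Spice \cite{AS09}.

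\subsection{Organization of the paper}

Section \ref{prelim} fixes notation and states the results we quote. Section \ref{geom} relates $\Sigma$ to Weil indices, and Section \ref{chars} computes the character of the inducing representation. Sections \ref{mult} and \ref{root} give the two geometric expansions. In Section \ref{compare} we compare them and prove Theorems \ref{main} and \ref{explicit}.

\section{Preliminaries}\label{prelim}

\subsection{Groups, measures and notations}

Let $\cO$, $\fp$, $\varpi$ and $q$ be the ring of integers of $F$, its maximal ideal, a uniformizer and the order of the residue field. The valuation $v$ and the absolute value are extended to $\bar F$. We fix an additive character $\psi$ which is trivial on $\fp$ but not on $\cO$. An algebraic group and its group of $F$-points often have the same name, and the adjoint action is written $gX$ or $gXg^{-1}$.

Let $\langle\cdot,\cdot\rangle$ be the invariant form on $\fg$ for which coroots have norm $2$. For a lattice $\Lambda$, put $\Lambda^\perp=\{X:\langle X,\Lambda\rangle\subset\fp\}$. Nondegenerate subalgebras carry self-dual measures, which we transfer to the corresponding groups by the exponential map. We set
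\[
\hat\varphi(X)=\int\varphi(Y)\psi(-\langle X,Y\rangle)\,dY,\qquad D^G(X)=\prod_\alpha|\alpha(X)|
\]
for a test function $\varphi$ and a regular semisimple $X$, the product being over all roots.

We assume $p>c\,e_F$ with $c$ large. Then $\exp$ is a measure preserving bijection from topologically nilpotent to topologically unipotent elements, compatible with Moy--Prasad filtrations \cite[Appendix B]{DR09}. We may also use the orbit method \cite{How77,GS09}:

\begin{enumerate}
\item[(OM)] Let $\mathfrak r$ be an $\cO$-lattice, closed under brackets, which consists of topologically nilpotent elements. Then $\exp\mathfrak r$ is a group. For each orbit $\mathsf O$ of this group on the Pontryagin dual of $\mathfrak r$, the function $|\mathsf O|^{-1/2}\sum_{\chi\in\mathsf O}\chi\circ\log$ is an irreducible character.
\end{enumerate}
The potency condition needed for (OM) holds because $(\ad\mathfrak r)^{\dim G}\mathfrak r\subset\varpi\mathfrak r$, by Engel's theorem.

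Let $Q$ be a nondegenerate quadratic form of even dimension over $F$, with Weil index $\gamma(Q)$. For a large lattice $\Lambda$ and the self-dual measure,
\begin{equation}\label{gauss}
\int_{w_0+\Lambda}\psi(Q(w))\,dw=\begin{cases}\gamma(Q)&w_0\in\Lambda,\\0&w_0\notin\Lambda.\end{cases}
\end{equation}
If $E$ is the discriminant algebra of $Q$ and $\omega_E$ its quadratic character, then $\gamma(aQ)=\omega_E(a)\gamma(Q)$. If the discriminant is trivial, then $\gamma(Q)=\pm1$ is the Clifford invariant of $Q$.

\subsection{The models}\label{models}

Let $\mathbb G$ be the split adjoint group of type $E_7$ or $E_8$, with highest root $\beta$. Let $P=MN$ be the parabolic subgroup defined by $\beta^\vee$. The center of $M$ is $\beta^\vee(\mathbb G_m)$, and the quotient of $M$ by its center is $G$. In particular $M(F)\to G(F)$ is onto. The Lie algebra of $N$ is $W\oplus F$. The bracket gives a symplectic form $\omega$ on $W$, and $M$ acts on $W$ with similitude character $\beta$. Write $\dim W=2\ell$, so that $\ell=16$ or $28$.

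Let $T$ be a maximal torus of $G$. The coroots of the roots occurring in $W$ project onto a Weyl orbit $\Omega\subset X_*(T)$ of minuscule coweights. These are the weights of $\rho$, and we call them weights. We view them also as elements of $\ft\otimes\bar F$. Then $X\in\ft$ acts on $W$ with eigenvalues $x_\mu=\langle X,\mu\rangle$ for $\mu\in\Omega$. Since $\mathbb G$ is simply laced,
\begin{equation}\label{weights}
\mu'\neq\pm\mu\ \Longrightarrow\ \langle\mu,\mu'\rangle=\pm\tfrac12\ \text{ and }\ \mu\mp\mu'\text{ is a coroot}.
\end{equation}

The moment map $\Phi:W\to\fg$ is defined by $\langle\Phi(w),X\rangle=Q_X(w)$. If $w$ lies in the plane of weights $\pm\mu$, then $\Phi(w)=y\mu$ for a scalar $y$. The function $y^2$ extends to the quartic invariant $\Delta$ of $W$. Over $\bar F$, the simply connected cover of $G$ is transitive on each set $\Delta=a\neq0$, and the stabilizer is simply connected of type $A_5$ or $E_6$ \cite{Igu70,Har71}.

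Fix a split torus and a weight $\mu_0$. The centralizer $L_0$ of $\mu_0$ is a Levi subgroup of type $A_5$ or $E_6$. Let $(\mathsf e,\mathsf h,\mathsf f)$ be a regular $\mathfrak{sl}_2$-triple of $L_0$. Its connected centralizer in $G$ is $H_0=\mathrm{PGL}_2$, with fundamental coweight $\mu_0$. Let $V_k$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $k$. Under $\fh_0$ and the triple,
\begin{equation}\label{decomp}
\fg=A\oplus\fh_0\otimes(V_0\oplus B),\qquad W=\operatorname{Sym}^3\oplus\,(\operatorname{std}\otimes B),
\end{equation}
where
\[
\begin{array}{lll}
D_6:& A=V_2\oplus V_6\oplus V_{10},& B=V_4\oplus V_8,\\
E_7:& A=V_2\oplus V_{10}\oplus V_{14}\oplus V_{22},& B=V_8\oplus V_{16}.
\end{array}
\]
Let $\mathfrak u$ be the sum of the positive eigenspaces of $\ad\mathsf h$. The model is
\[
U=\exp\mathfrak u,\qquad H=H_0\ltimes U,\qquad \xi(h_0\exp Y)=\psi(\langle\mathsf f,Y\rangle).
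\]
The group $H$ is unimodular, and $\fg=\fh\oplus\mathfrak b$ for some Borel subalgebra $\mathfrak b$ \cite{WZ21}.

For a quadratic \'etale algebra $E$, let $T_E\subset H_0$ be the corresponding torus and $L_E$ its centralizer in $G$. Then $U_E=U\cap L_E$ is a maximal unipotent subgroup of $L_E$, and $\xi$ is generic on it. The weights of $T_E$ on $\fg$ are $0,\pm1$. Hence every $t\neq1$ in $T_E$ has connected centralizer $L_E$.

\subsection{Regular supercuspidal representations}\label{yu}

We recall what we need from \cite{Yu01} and \cite[\S3]{Kal19a}. The pair $(S,\theta)$ determines twisted Levi subgroups $S\subset G^0\subsetneq\dots\subsetneq G^a=G$, depths $0<r_0<\dots<r_{a-1}$ and a point $x$ of the building. The torus $S$ is anisotropic, and it is maximally unramified in $G^0$.

Write $\fg^{i+1}=\fg^i\oplus\fm^i$ as an orthogonal sum. There is an element $X_+$ of the center of $\fg^0$ with $\theta(\exp Y)=\psi(\langle X_+,Y\rangle)$ on $\fs_{0+}$. It satisfies $v(\alpha(X_+))=-r_i$ for every root $\alpha$ in $\fm^i$. Put
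\[
\fk=\fg^0_{x,0}\oplus\bigoplus_i\fm^i_{x,r_i/2},\quad
\fk_1=\fg^0_{x,0+}\oplus\bigoplus_i\fm^i_{x,r_i/2},\quad
\fk_2=\fg^0_{x,0+}\oplus\bigoplus_i\fm^i_{x,(r_i/2)+}.
\]
Then $[\fk,\fk_j]\subset\fk_j$ and $[\fk_1,\fk_1]\subset\fk_2$. The form $\langle X_+,[\cdot,\cdot]\rangle$ makes $\mathsf V=\fk_1/\fk_2$ a symplectic space over $\mathbb F_q$. Let $K_j=\exp\fk_j$ and $K=S\,G^0_{x,0}K_1$. Then
\[
\pi=\operatorname{c-Ind}_K^G\lambda,\qquad\lambda=\kappa\otimes\tau .
\]
Here $\kappa$ is irreducible on $K_1$, and $K_2$ acts on it by $\psi(\langle X_+,\log(\cdot)\rangle)$. Nothing else about $\kappa$ will be used, so the quadratic twist of \cite{FKS23} plays no role.

The representation $\tau$ factors through $K/K_1=\bar S\cdot\mathsf G$. Here $\mathsf G$ is the finite reductive quotient of $G^0_{x,0}$, and the image $\bar S$ of $S$ has order prime to $p$. The restriction of $\tau$ to $\mathsf G$ is a Deligne--Lusztig representation attached to $S$. Let $\mathsf g=\fk/\fk_1$ and $\mathsf s=\fs_0/\fs_{0+}$. For a regular element $\bar X\in\mathsf s$, put
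\[
A_{\bar X}(\bar Y)=|\mathsf G|^{-1}\sum_{h\in\mathsf G}\psi(\langle h\bar X,\bar Y\rangle),\qquad\bar Y\in\mathsf g.
\]
We use three facts. In each of them $\bar Y$ is nilpotent, and the constants $c_h$ do not depend on $\bar Y$.
\begin{enumerate}
\item[(F1)] $\chi_\tau(\exp\bar Y)=\dim\tau\cdot A_{\bar X}(\bar Y)$.
\item[(F2)] Let $s\in K/K_1$ have order prime to $p$ and connected centralizer $\mathsf G_s$. For $\bar Y$ in the Lie algebra of $\mathsf G_s$, we have $\chi_\tau(s\exp\bar Y)=\sum_hc_hA^{\mathsf G_s}_{h\bar X}(\bar Y)$. The sum is over the $h\in\mathsf G$ with $h^{-1}sh\in\bar S$.
\item[(F3)] Let $\bar y\in\mathsf g$ be semisimple. For $\bar Y$ commuting with $\bar y$, we have $A_{\bar X}(\bar y+\bar Y)=\sum_hc_hA^{\mathsf G_{\bar y}}_{h\bar X}(\bar Y)$. The sum is over the $h\in\mathsf G$ with $h^{-1}\bar y\in\mathsf s$.
\end{enumerate}
Fact (F1) is Springer's hypothesis, proved by Kazhdan \cite{Kaz77}. Combined with (F1), the Deligne--Lusztig character formula (in the form of \cite[\S3.4]{Kal19a}) gives (F2), and its Lie algebra analogue \cite{Let05} gives (F3).

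Let $f$ be the function $\chi_\lambda/\vol(K)$, extended by zero to $G$. It is a sum of matrix coefficients of $\pi$, and $f(1)$ is the formal degree $d(\pi)$. From now on we assume \eqref{single}. Thus the stable class of a regular element of $\fs$ is a single rational class, both in $G$ and in any twisted Levi subgroup containing $S$.

\subsection{Langlands--Shahidi factors}\label{LS}

Suppose that $\pi$ is generic, and inflate it to a representation $\sigma$ of $M$. Let $\Pi(s)$ be the normalized induction of $\sigma\otimes|\beta|^s$ to $\mathbb G$. Let $n_\beta$ represent the reflection $s_\beta$ in the root subgroup $\mathrm{SL}_2$ of $\beta$. It centralizes the derived group of $M$, so conjugation by $n_\beta$ fixes $\sigma$. Consider the intertwining operator
\[
\mathcal A(s):\Pi(s)\to\Pi(-s),\qquad\mathcal A(s)h(g)=\int_Nh(n_\beta^{-1}ng)\,dn.
\]
Shahidi's representative of $s_\beta$ also centralizes the derived group of $M$. It therefore differs from $n_\beta$ by a central element of $M$, on which $\sigma$ is trivial. By \cite[Theorem 3.5]{Sha90}, the local coefficient is
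\[
C(s)=\gamma(s,\pi,\rho,\bar\psi)\,\gamma(2s,\mathbf 1,\bar\psi).
\]

We take the following from \cite[\S7]{Sha90}. The function $L(s,\pi,\rho)^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$ and with zeros on the unit circle. As $s_\beta$ fixes $\sigma$, this polynomial has real coefficients, and $\epsilon(1/2,\pi,\rho)$ is a sign independent of $\psi$. Since the second factor of $C(s)$ vanishes at $s=0$, the function $L(s,\pi,\rho)$ has no pole at $0$ and $\Pi(0)$ is irreducible.

It follows that $\gamma(0,\pi,\rho,\bar\psi)$ is a positive multiple of $\epsilon(1/2,\pi,\rho)$. The pole of $\mathcal A(s)$ at $0$ is at most simple, so $C(s)\mathcal A(s)$ is holomorphic there. Its value preserves a Whittaker functional on the irreducible $\Pi(0)$, hence is the identity. Therefore
\begin{equation}\label{residue}
\lim_{s\to0}\,(1-q^{-4s})\mathcal A(s)=C_\pi\,\epsilon(1/2,\pi,\rho)\cdot\operatorname{id}\qquad\text{with }C_\pi>0.
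\end{equation}

\section{The space $\Sigma$ and Weil indices}\label{geom}

\subsection{Orbits meeting $\Sigma$}

Put $\Sigma=\mathsf f+\fh^\perp$.

\begin{proposition}\label{meet}
Let $X\in\fg(F)$ be regular semisimple with $\det(X|W)\neq0$. Then $Q_X$ has trivial discriminant. Assume that the stable class of $X$ is a single rational class. Then the orbit of $X$ meets $\Sigma(F)$ if and only if $\gamma(Q_X)=1$, and in that case the intersection is one free $H(F)$-orbit.
\end{proposition}

\begin{proof}
Let $\fc=\fg/\!/G$ and $\cS=\mathsf f+(\fg^{\mathsf e}\cap\fh_0^\perp)$. The action map $U\times(\mathsf f+\fg^{\mathsf e})\to\mathsf f+\mathfrak u^\perp$ is an isomorphism \cite{GG02}, and $U$ preserves the $\fh_0$-component. Hence $U\times\cS\simeq\Sigma$.

\emph{Step 1: $\cS/\!/H_0\simeq\fc$.} By \eqref{decomp}, a point of $\cS$ consists of two traceless $2\times2$ matrices $u_1,u_2$ and of $3$ or $4$ scalars. The invariants of $H_0$ are freely generated by these scalars together with $u_1^2$, $u_2^2$ and $u_1u_2+u_2u_1$. Give the coordinates coming from $V_k$ the degree $k/2+1$. Then $\cS/\!/H_0\to\fc$ is graded, and the generators have degrees
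\[
2,4,6;\ 6,8,10\qquad\text{or}\qquad 2,6,8,12;\ 10,14,18.
\]
These are the fundamental degrees of $D_6$ and $E_7$.

The map is surjective. Indeed $\fg=\fh\oplus\mathfrak b$ gives $\fg=\fh^\perp\oplus[\mathfrak b,\mathfrak b]$, so $\Sigma$ meets every coset of $[\mathfrak b,\mathfrak b]$ in $\mathfrak b$. The Jacobian is therefore nonzero. It has degree $0$, so the graded map is an isomorphism.

\emph{Step 2: the divisor.} The Gram determinant $\mathsf d$ of $u_1,u_2$ is an irreducible polynomial of degree $\ell$ on $\fc$. Let $Z$ be its zero set. The points of $\cS$ with $u_1,u_2\in F\mu_0$ form a variety $Z'$, which is generically a double cover of $Z$, with function field $F(Z)(\sqrt{u_1^2})$. They lie in $[\fl_0,\fl_0]$, so they satisfy $x_{\mu_0}=0$.

The zero set of $\det(X|W)$ in $\fc$ is the image of the hyperplane $x_{\mu_0}=0$, so it is irreducible. Thus it equals $Z$, and $\det(X|W)$ is a constant times $\mathsf d^2$. For split $X$ the form $Q_X$ is hyperbolic. Hence the discriminant of $Q_X$ is trivial for all $X$ off $Z$.

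Over the generic point of $Z$, exactly one pair of weights $\pm\mu$ vanishes. The choice of one weight from this pair defines a double cover of $Z$. This cover is irreducible, because $\Omega$ is a single Weyl orbit, and it splits over $Z'$. So its function field is $F(Z')$.

\emph{Step 3: two Brauer classes.} Over $\fc\setminus Z$, the map $\cS\to\fc$ is an $H_0$-torsor. Its class $\mathfrak w$ in the Brauer group is the quaternion algebra $(u_1^2,-\mathsf d)$, whose residue along $Z$ is $F(Z')$.

Let $\mathfrak w'$ be the Clifford invariant of the family $Q_X$ over $\fc\setminus Z$, where $X$ runs over a Kostant section. The generic point of $Z$ is regular semisimple. Over the henselian local ring at that point, $Q_X=Q'\perp\mathsf d\,Q''$ with $Q'$ and $Q''$ nondegenerate. The form $Q''$ is binary, and its isotropic lines are the weight lines of $\pm\mu$. So the residue of $\mathfrak w'$ is $F(Z')$ as well.

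By purity, $\mathfrak w-\mathfrak w'$ extends to the affine space $\fc$, and so it is constant. We evaluate it at a split regular $X$. There $\mathfrak w'=0$. The transporter $\{g:gX\in\cS\}$ shows that the image of $\mathfrak w$ in $H^1(F,G)$ comes from the split centralizer of $X$, so this image is trivial. The map $H^1(F,H_0)\to H^1(F,G)$ is injective, because $\mu_0$ is not in the coroot lattice. Hence $\mathfrak w=0$ at $X$, and $\mathfrak w=\mathfrak w'$ everywhere.

\emph{Step 4.} Now let $X$ be as in the statement. It is $G(F)$-conjugate to a point of the Kostant section. Conjugation changes $Q_X$ by a similitude, which does not change its Weil index. So $\gamma(Q_X)=1$ exactly when the fibre of $\cS$ over $X$ has an $F$-point. These points then form one free $H_0(F)$-orbit, and they are $G(F)$-conjugate to $X$.
\end{proof}

\subsection{A spectral expansion on the Lie algebra}\label{spectral}

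For $\varphi\in C_c^\infty(\fg)$ put
\[
J(\varphi)=\int_{H\backslash G}\int_\fh\varphi(g^{-1}Yg)\,\psi(-\langle\mathsf f,Y\rangle)\,dY\,dg .
\]
Let $L$ be $G$ or $L_E$. Define $J_L^{\rm Wh}(\varphi)$ for $\varphi\in C_c^\infty(\fl)$ in the same way, with $(G,H,\xi)$ replaced by $L$, a maximal unipotent subgroup and a generic character.

\begin{proposition}\label{spec}
Assume that $\hat\varphi\ge0$ is supported on regular elements whose centralizer is $G(F)$-conjugate to $S$. Then the outer integrals converge absolutely, and
\begin{align*}
J(\varphi)&=\vol(S)\int_\fg\hat\varphi(X)\,D^G(X)^{-1/2}\,\frac{1+\gamma(Q_X)}2\,dX,\\
J_L^{\rm Wh}(\varphi)&=\vol(S)\int_\fl\hat\varphi(X)\,D^L(X)^{-1/2}\,dX .
\end{align*}
\end{proposition}

\begin{proof}
By Fourier inversion, the inner integral in $J(\varphi)$ is $\int_\Sigma\hat\varphi(g^{-1}Xg)\,dX\ge0$. So $J(\varphi)$ is the integral over the symplectic manifold $\mathcal M=H\backslash(\Sigma\times G)$, with its Liouville measure, of the pull-back of $\hat\varphi$ by the moment map. The locus $\det(X|W)=0$ has measure zero. By Proposition \ref{meet}, the fibre over any other regular $X\in\fs$ is one free $S$-orbit if $\gamma(Q_X)=1$, and is empty otherwise.

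The inverse image of the regular part of $\fs$ is therefore a free Hamiltonian $S$-manifold of dimension $2\dim S$. Its Liouville measure is $ds\,dX$. Its symplectic normal space in $\mathcal M$ is $\fg/\fs$, with the form $\langle X,[\cdot,\cdot]\rangle$. Hence the Liouville measure of $\mathcal M$ is locally $D^G(X)^{1/2}ds\,dX\,d\dot g$. By Weyl's formula, the measure on $\fg$ is locally $D^G(X)\,dX\,d\dot g$. This proves the first identity.

The second is proved in the same way, using that a Kostant section meets each regular stable class once.
\end{proof}

\section{Local character expansions of the inducing representation}\label{chars}

\subsection{Three types of representations}\label{types}

We now take $\Omega$ inside $X_*(S)$. A pair $\pm\mu$ is \emph{rational} if it is stable under the Galois group $\Gamma$ of $F$. As $S$ is anisotropic, such a pair is split by a quadratic field extension $E$. A weight $\mu$ is \emph{tame} if $|\langle X_+,\mu\rangle|\le1$.

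\begin{lemma}\label{unique}
There is at most one rational pair.
\end{lemma}

\begin{proof}
Suppose there are two. By \eqref{weights}, $\Gamma$ acts on both by the same sign character, and so it acts by this character on a root $\alpha$. Then $\alpha$ modulo $2$ is a homomorphism on $X_*(S)_\Gamma$ which is nonzero on the image of the coroot lattice. But \eqref{single} says that $X_*(S)_\Gamma\to\pi_1(G)$ is injective, so this image is zero.
\end{proof}

We say that $\pi$ is of type (I) if there is no tame rational pair. Otherwise $\pi$ is of type (U) or (R), according as the field $E$ of that pair is unramified or ramified.

Let $X=X_++X_0$ with $X_0\in\fs_0$. We call $X$ \emph{admissible} if $|\alpha(X)|\ge1$ for all roots, and $|x_\mu|\ge1$ for all weights outside the tame rational pair. We call $X$ \emph{generic} if moreover, in type (U), $|x_\mu|=1$ on that pair.

\begin{lemma}
Generic elements exist.
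\end{lemma}

\begin{proof}
Only the roots of $G^0$ and the tame weights impose conditions. Each of them defines an affine function of the image of $X_0$ in $\mathsf s$. This function is nonconstant if the average of the root or weight under inertia is nonzero. That holds for the roots of $G^0$, because $S$ is maximally unramified in $G^0$.

If two tame weights $\mu'\ne\pm\mu$ had average zero, then \eqref{weights} would give a root of $G^0$ with average zero. So the tame weights of average zero, if there are any, form a rational pair, and $\pi$ is then of type (R). It remains to avoid a bounded number of proper affine subspaces of $\mathsf s$, which is possible because $q$ is large.
\end{proof}

\subsection{The expansion near the identity}

Let $X$ be admissible, and let $\bar X\in\mathsf s$ be the image of $X_0$. With all measures of total mass one, define
\begin{equation}\label{phi}
\varphi_X(Y)=d(\pi)\int_K\int_{\fs_{0+}}\psi(\langle k(X+Z),Y\rangle)\,dZ\,dk\quad(Y\in\fg),
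\end{equation}
\[
B(Y)=\int_{K_1}\psi(\langle kX_+,Y\rangle)\,dk\quad(Y\in\fk).
\]
If $L\supset S$ is a twisted Levi subgroup, we define $B^L$ on $\fk\cap\fl$ in the same way, with $K_1\cap L$ in place of $K_1$.

For $Z\in\fk_1$ we have $[Z,X_+]\in\fk_2^\perp$. Also $[\fk_1,\fk_2^\perp]\subset\fk_1^\perp$ and $[\fk_1,\fk_1^\perp]\subset\fk^\perp$. So only three terms of the exponential series contribute to $B$. Write $Y=Y^0+Y^1$ with $Y^0\in\fg^0$ and $Y^1\in\bigoplus\fm^i$. Then
\begin{equation}\label{finiteweil}
B(Y)=\frac{\psi(\langle X_+,Y^0\rangle)}{|\mathsf V|}\sum_{Z\in\mathsf V}\psi\Big(\langle[Z,X_+],Y^1\rangle+\tfrac12\langle[Z,[Z,X_+]],Y^0\rangle\Big).
\end{equation}
This is the finite analogue of the moment map formula for the Weil character in \cite[\S4.4]{Le25}.

\begin{lemma}\label{kappa}
Let $s\in S$ have order prime to $p$. Suppose that its connected centralizer $L$ is $G$ or the centralizer of a rational pair. Then for topologically nilpotent $Y\in\fk\cap\fl$,
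\[
\chi_\kappa(s\exp Y)=\chi_\kappa(s)B^L(Y).
\]
\end{lemma}

\begin{proof}
The image of $\exp Y$ lies in the unipotent radical $\mathsf U$ of a Borel subgroup $\mathsf B$ of $\mathsf G_s$. Let $R$ be the inverse image of $\mathsf U$ in $K$. It is a pro-$p$ group normalized by $s$, and $\kappa$ is irreducible on it. By Glauberman's theorem \cite[Theorem 13.6]{Isa76}, there are an irreducible character $\eta$ of $R\cap L$ and a root of unity $\zeta$ with $\chi_\kappa(su)=\zeta\eta(u)$ on $R\cap L$. The same theorem for $K_1$ shows that $\eta$ is irreducible on $K_1\cap L$. On $K_2\cap L$ it is a multiple of $\psi(\langle X_+,\log(\cdot)\rangle)$.

The element $X_+$ is fixed by $G^0$, so it has the same orbit under $R\cap L$ as under $K_1\cap L$. By (OM), a multiple $\eta_0$ of $B^L\circ\log$ is an irreducible character of $R\cap L$, with the same two properties as $\eta$. The group $K_1\cap L$ has only one irreducible character above the given character of $K_2\cap L$. Hence $\eta=\eta_0\nu$ for a unique linear character $\nu$ of $\mathsf U$. Both $\eta$ and $\eta_0$ are invariant under $\mathsf B$, and therefore so is $\nu$. As $q>3$, this forces $\nu=1$.
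\end{proof}

\begin{proposition}\label{identity}
The function $\varphi_X$ is supported on $\fk$, where it equals $d(\pi)B(Y)A_{\bar X}(\bar Y)$. For every topologically nilpotent $Y\in\fg$ we have $f(\exp Y)=\varphi_X(Y)$.
\end{proposition}

\begin{proof}
Admissibility gives $[\fk_2,X]+\fs_{0+}=\fk^\perp$. By successive approximation, $(k,Z)\mapsto k(X+Z)$ maps $K_2\times\fs_{0+}$ onto $X+\fk^\perp$. Its Jacobian has constant absolute value, and its fibres are cosets of $S_{0+}$. So it sends the product measure to the uniform measure on $X+\fk^\perp$.

Thus $\varphi_X$ vanishes off $\fk$, and on $\fk$ it equals $d(\pi)\int_K\psi(\langle kX,Y\rangle)\,dk$. For $k_1\in K_1$ and $h\in S\,G^0_{x,0}$ we have $k_1hX\equiv k_1X_++hX_0$ modulo $\fk^\perp$. This gives the product formula. The last assertion follows from Lemma \ref{kappa} with $s=1$ and from (F1).
\end{proof}

\subsection{Descent to the tori $T_E$}

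Let $T_E^\sharp$ be the set of elements of $T_E$ that are not topologically unipotent. Let $\ft_E^\sharp$ be the set of elements of $\ft_E$ that are not topologically nilpotent.

\begin{proposition}\label{descent}
Let $g\in G$, $t\in T_E^\sharp$ and $y\in\ft_E^\sharp$. On the nilpotent cone of $\fl_E$, consider either of the functions
\[
Y\mapsto f(g^{-1}t\exp(Y)g),\qquad Y\mapsto\varphi_X(g^{-1}(y+Y)g).
\]
Suppose that it is not zero. Then the following hold.
\begin{enumerate}
\item After multiplying $g$ on the right by an element of $K$, we have $g^{-1}T_Eg\subset S$. In particular there is a rational pair, and its field is $E$.
\item For $Z\in\ft_{E,0+}$, replacing $t$ by $t\exp Z$, or $y$ by $y+Z$, multiplies the function by $\psi(\langle X_+,g^{-1}Zg\rangle)$.
\item The function is the restriction of a linear combination of elements of $C_c^\infty(\fl_E)$. Each of them has a nonnegative Fourier transform, supported on $G(F)$-conjugates of elements of $X+\fs_{0+}$.
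\end{enumerate}
\end{proposition}

\begin{proof}
We replace $T_E$ and $L_E$ by their conjugates under $g^{-1}$ and write $L=L_E$. For $X'\in KX\cap\fl$, let $\varphi^L_{X'}$ be the analogue of \eqref{phi} for $L$. Its Fourier transform is as required in (3), and the product formula of Proposition \ref{identity} holds for it.

Consider the first function. If it is nonzero at $Y$, then $t\exp Y\in K$. Let $s\neq1$ be the part of this element of order prime to $p$. It lies in $T_E\cap K$. By (F2) and the Schur--Zassenhaus theorem, $s$ is $K$-conjugate into $S$, and we may assume $s\in S$. The connected centralizer of $s$ is $L$. Hence $S\subset L$ and $T_E\subset S$, which is (1).

Part (2) holds because $S_{0+}\subset K_2$ acts on $\lambda$ by $\theta$. It reduces (3) to the case $t=s$. By Lemma \ref{kappa} and (F2), the function is then a combination of the products $B^L(Y)A^{\mathsf G_s}_{h\bar X}(\bar Y)$ on $\fk\cap\fl$. Each $h$ lifts to an element of $G^0_{x,0}$ with $h^{-1}sh\in S$. Then $hX\in\fl$, and the product is a multiple of $\varphi^L_{hX}(Y)$.

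Consider the second function. If it is nonzero at $Y$, then $Y'=y+Y$ lies in $\fk$. So $y$ is a unit multiple of a cocharacter conjugate to $\mu_0$. By (F3), we may conjugate so that the semisimple part of $\bar Y'$ lies in $\mathsf s$. A lift of it to $\fs_0$ has the same image in $\fc$ as $y$, modulo $\fp$. It is therefore congruent to a unit multiple of some $\mu\in\Omega$, and the pair $\pm\mu$ is rational.

Let $\fl'$ be the centralizer of $\mu$. The eigenvalues of $\ad\mu$ on $\fg/\fl'$ are $\pm1$, so by Hensel's lemma $Y'$ is $K_1$-conjugate into $\fl'$. After this conjugation $\fl'$ is the generalized kernel of $\ad Y'$, which is $\fl$. This proves (1). Part (2) follows from $kX\equiv X_+$ modulo $\fk_2^\perp$.

For (3), write $\mathsf V=\mathsf V_L\oplus\mathsf V'$, where $\mathsf V_L$ is the part coming from $\fl$. For $Y\in\fk\cap\fl$ nilpotent, the sum \eqref{finiteweil} at $y+Y$ factors accordingly. The factor from $\mathsf V_L$ gives a constant times $B^L(Y)$. The factor from $\mathsf V'$ is the Gauss sum of a nondegenerate quadratic form. The discriminant of this form is determined by $\det(\bar y+\bar Y\,|\,\mathsf V')=\det(\bar y\,|\,\mathsf V')$, so this factor does not depend on $Y$. We conclude with (F3), as before.
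\end{proof}

For $t\in T_E^\sharp$ put
\[
\Orb_t(f)=\int_{L_E\backslash G}f(g^{-1}tg)\,dg,\qquad
\Wh_t(f)=\int_{U_E\backslash G}\int_{U_E}f(g^{-1}tug)\,\overline{\xi(u)}\,du\,dg .
\]
Define $\Orb_y(\varphi_X)$ and $\Wh_y(\varphi_X)$ for $y\in\ft_E^\sharp$ in the same way. All of these vanish unless $E$ is the field of a rational pair. For that field we set
\[
\Orb(f)=\int_{T_E^\sharp}\Orb_t(f)\,dt,\qquad
\Orb(\varphi_X)=\int_{\ft_E^\sharp}\Orb_y(\varphi_X)\,dy,\qquad
r(\pi)=\frac{\vol(S)}{D^L(X)^{1/2}},
\]
where $L$ is the centralizer of the pair. If there is no rational pair, we put $\Orb(f)=\Orb(\varphi_X)=0$. The number $r(\pi)$ does not depend on the admissible element $X$.

\begin{corollary}\label{ratio}
The outer integrals defining $\Wh_t$ and $\Wh_y$ converge absolutely, and
\[
\Wh_t(f)=r(\pi)\Orb_t(f),\qquad\Wh_y(\varphi_X)=r(\pi)\Orb_y(\varphi_X).
\]
If $\pi$ is of type \textup{(I)}, then $\Orb(f)=\Orb(\varphi_X)=0$.
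\end{corollary}

\begin{proof}
By Proposition \ref{descent}(1), only $g$ in a compact subset of $L_E\backslash G$ contribute. Let $\varphi$ be one of the functions in Proposition \ref{descent}(3). By Lemma \ref{unique}, $D^{L_E}$ equals $D^L(X)$ on the support of $\hat\varphi$. So Proposition \ref{spec} gives $J^{\rm Wh}_{L_E}(\varphi)=r(\pi)\varphi(0)$, and we integrate this over $L_E\backslash G$.

In type (I), a rational pair is not tame. The character in Proposition \ref{descent}(2) is then nontrivial, so the integral over each coset of $T_{E,0+}$ or $\ft_{E,0+}$ vanishes.
\end{proof}

\section{Geometric expansion of the multiplicity}\label{mult}

Put
\[
J(f)=\int_{H\backslash G}\int_Hf(g^{-1}hg)\,\overline{\xi(h)}\,dh\,dg .
\]
The double coset $HgK$ contributes $\dim\Hom_{K\cap g^{-1}Hg}(\lambda,\xi^g)$ to this integral. By Mackey theory, $J(f)=m(\pi)$, where both sides could a priori be infinite.

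\begin{theorem}\label{multiplicity}
The representation $\pi$ is generic, $m(\pi)$ is finite, and $d(\pi)=D^G(X)^{1/2}/\vol(S)$. For every admissible $X$,
\begin{align}
2J(\varphi_X)-1&=\int_{\fs_{0+}}\gamma(Q_{X+Z})\,dZ,\label{JLie}\\
m(\pi)-J(\varphi_X)&=\frac{r(\pi)}{2\vol(T_E)}\big(\Orb(f)-\Orb(\varphi_X)\big).\label{Jdiff}
\end{align}
The measure in \eqref{JLie} has mass one, and the right side of \eqref{Jdiff} is zero if there is no rational pair.
\end{theorem}

\begin{proof}
Apply Mackey theory to a Whittaker datum of $G$. Only unipotent elements occur, so by Proposition \ref{identity} the space of Whittaker functionals of $\pi$ has dimension $J_G^{\rm Wh}(\varphi_X)$. By \eqref{phi} and Proposition \ref{spec}, this is $\vol(S)d(\pi)D^G(X)^{-1/2}$. This number is positive, and it is at most $1$ by the uniqueness of Whittaker models. So it equals $1$. Proposition \ref{spec} now gives \eqref{JLie}.

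We split the inner integral of $J(f)$ according to whether $h$ is topologically unipotent, and we split that of $J(\varphi_X)$ likewise. For each $g$, the two unipotent parts agree by Proposition \ref{identity}.

To the other part we apply Weyl's integration formula for $H$:
\[
\int_H\Psi(h)\,dh=\sum_E\frac12\int_{T_E}D^H(t)\int_{T_EU_E\backslash H}\int_{U_E}\Psi(h^{-1}tuh)\,du\,dh\,dt .
\]
Here $D^H(t)=|\det(1-\operatorname{Ad}t\,|\,\fh/\fh^{T_E})|$. By Proposition \ref{descent}, only the field $E$ of the rational pair contributes, and $D^H=1$ on $T_E^\sharp$. After integration over $H\backslash G$, this part becomes
\[
\frac1{2\vol(T_E)}\int_{T_E^\sharp}\Wh_t(f)\,dt .
\]
The computation for $\varphi_X$ is the same, and only elements $y$ of absolute value one occur in it. Corollary \ref{ratio} gives absolute convergence and \eqref{Jdiff}.
\end{proof}

\section{Geometric expansion of the root number}\label{root}

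\subsection{The Bruhat decomposition and the moment map}

For $n=\exp(w+z)\in N$ in general position, write $n_\beta n=\mathbf m(w,z)^{-1}n'\bar n$, with $\mathbf m(w,z)\in M$, $n'\in N$ and $\bar n$ in the opposite radical. Put $\nu=z^2-\Delta(w)$. We may rescale the coordinate $z$ by a constant.

\begin{lemma}\label{bruhat}
Suppose that $\nu\,\Delta(w)\neq0$, and write $\Phi(w)=y\mu$. For a suitable normalization of $z$, the image of $\mathbf m(w,z)$ in $G$ is $\mu\big(\frac{z+y}{z-y}\big)$, and $\beta(\mathbf m(w,z))$ is a constant multiple of $\nu$.
\end{lemma}

\begin{proof}
The derived group of $M$ commutes with $n_\beta$, so both sides are equivariant for it. We may therefore assume that $w$ lies in the sum of the root spaces of two roots $\alpha$ and $\beta-\alpha$. These roots generate a subgroup of type $\mathrm{SL}_3$.

For $n=\exp(aE_{12}+bE_{23}+zE_{13})$, the two lower right minors of $n_\beta n$ are $\pm(z+ab/2)$ and $\pm(z-ab/2)$. Hence
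\[
\mathbf m=\alpha^\vee(\pm(z-ab/2))\,(\beta-\alpha)^\vee(\pm(z+ab/2)).
\]
The case $a=b=0$ shows that the two signs agree. The two coroots project to opposite weights, and $y$ is a constant multiple of $ab$.
\end{proof}

The substitution $(w,z)\mapsto(aw,a^2z)$ preserves the image of $\mathbf m$ in $G$ and the measure $|\nu|^{-(\ell+1)/2}dw\,dz$. Fix a norm on $W$. For $0\le j\le3$ and $k\ge0$, put
\begin{align*}
I_k^j(f)&=\int_{\|w\|\le q^k,\ v(\nu)=j}f(\mathbf m(w,z))\,|\nu|^{-(\ell+1)/2}\,dw\,dz,\\
I_k^j(\varphi_X)&=\int_{\|w\|\le q^k,\ v(z^2)=j}\varphi_X(2\Phi(w)/z)\,|z|^{-\ell-1}\,dw\,dz .
\end{align*}
We shall see that these are constant for large $k$. We denote the sums over $j$ of their limits by $I(f)$ and $I(\varphi_X)$. For admissible $X$, we normalize by the number
\[
P(\pi)=\prod_{\mu\in\Omega}\max(1,|x_\mu|)^{1/2},
\]
which does not depend on $X_0$. We put
\[
\iota(\phi)=\frac{P(\pi)\,I(\phi)}{C_1\,d(\pi)},\qquad\delta(\phi)=2J(\phi)-1,\qquad C_1=\int_{v(z)\in\{0,1\}}\frac{dz}{|z|},
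\]
where $\phi$ is $f$ or $\varphi_X$.

\subsection{The infinitesimal linear form}

\begin{proposition}\label{values}
Let $X$ be admissible. Then $I_k^j(\varphi_X)$ is constant for large $k$, and the pair $(\delta(\varphi_X),\iota(\varphi_X))$ is as follows.
\begin{enumerate}
\item If $|x_\mu|\ge1$ for all $\mu$, it is $\gamma(Q_X)\cdot(1,1)$.
\item If $\pi$ is of type \textup{(R)}, it is $(0,0)$.
\item If $\pi$ is of type \textup{(U)} and $X$ is not generic, it is $\pm\big(\frac{q-1}{q+1},\frac{q-1}2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\in F^\times$, we shall show that
\[
h(a)=|a|^\ell\int_{\fs_{0+}}\int_\Lambda\psi(aQ_{X+Z}(w))\,dw\,dZ
\]
does not depend on the lattice $\Lambda$, provided that $\Lambda$ is large. Then $h$ depends only on $a$ modulo squares. Insert \eqref{phi} into $I_k^j(\varphi_X)$, and lift each element of $K$ to $M(F)$. A lift changes $Q_{X+Z}$ by a similitude. This proves the stabilization, and it gives
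\[
I(\varphi_X)=\tfrac14\,C_1\,d(\pi)\sum_{a\in F^\times/F^{\times2}}h(a).
\]

In case (1), $X^{-1}Z$ is a topologically nilpotent endomorphism of $W$ which is self-adjoint for $Q_X$. So $1+X^{-1}Z$ has a self-adjoint square root, and $Q_{X+Z}\simeq Q_X$. By \eqref{gauss} and Proposition \ref{meet}, $h(a)=\gamma(Q_X)P(\pi)^{-1}$. Together with \eqref{JLie}, this proves (1).

In the other two cases write $W=W'\oplus W''$, where $W''$ is the plane of the tame rational pair. Accordingly
\[
Q_{X+Z}=Q'\perp x\,\mathsf N.
\]
Here $\mathsf N$ is a fixed binary form of discriminant $E$, and $x\in F$ is a fixed multiple of $\langle X+Z,\mu\rangle$. In case (3) we scale $\mathsf N$ so that this multiple is a unit. As in case (1), the isometry class of $Q'$ does not depend on $Z$. Its discriminant is also $E$, so $\gamma(Q'\perp x\mathsf N)=\varepsilon\,\omega_E(x)$ for a sign $\varepsilon$.

As $Z$ varies, $x$ is uniformly distributed in a fractional ideal $\mathfrak a$, and $\mathfrak a=\fp$ in case (3). By \eqref{JLie}, $\delta(\varphi_X)$ is $\varepsilon$ times the mean of $\omega_E$ on $\mathfrak a$. This is $0$ in case (2) and $-\varepsilon\frac{q-1}{q+1}$ in case (3).

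To compute $h(a)$, apply \eqref{gauss} to the slices of $\Lambda$ parallel to $W'$, and then average over $x$. For large $\Lambda$ we get
\[
h(a)=|a|\,\omega_E(a)\,\gamma(Q')\,P(\pi)^{-1}\vol\{w\in W'':a\mathsf N(w)\in\mathfrak a^\perp\}.
\]
The push-forward of $|a|\,dw$ by $a\mathsf N$ is a constant, independent of $a$, times Lebesgue measure on one coset of the norm group. Hence
\[
\sum_ah(a)=C\int_{\mathfrak a^\perp}\omega_E(u)\,du,
\]
where $C$ depends only on $Q'$, $\mathsf N$ and $P(\pi)$. In case (2) this integral is zero.

In case (3), keep $Q'$ fixed and let $x$ run over $x_0+\fp$ instead, with $x_0$ a unit. The same computation gives $C\int_\cO\omega_E(u)\psi(x_0u)\,du$. By \eqref{gauss} it also gives $4\varepsilon P(\pi)^{-1}$. With $\vol(\cO)=1$ we have
\[
\int_\cO\omega_E(u)\,du=\frac{q-1}{q+1},\qquad\int_\cO\omega_E(u)\psi(x_0u)\,du=-\frac2{q+1}.
\]
Therefore $\iota(\varphi_X)=-\varepsilon\frac{q-1}2$.
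\end{proof}

\subsection{Comparison with the group}

\begin{proposition}\label{Idiff}
The integrals $I_k^j(f)$ are constant for large $k$. There are constants $b'_E>0$, depending only on $F$, $G$ and $E$, such that
\[
I(f)-I(\varphi_X)=b'_E\big(\Orb(f)-\Orb(\varphi_X)\big).
\]
\end{proposition}

\begin{proof}
We may ignore the null set $\Delta(w)=0$. Consider first the region $|y|<|z|$, where $|\nu|=|z|^2$. By Lemma \ref{bruhat}, the image of $\mathbf m(w,z)$ in $G$ is
\[
\exp\big(2c\,\Phi(w)/z\big),\qquad c=1+\frac{\Delta(w)}{3z^2}+\frac{\Delta(w)^2}{5z^4}+\cdots\in1+\fp .
\]
The map $w\mapsto\sqrt c\,w$ is a bijection of the region which preserves the norm and the measure. By Proposition \ref{identity}, the region contributes the same amount to $I_k^j(f)$ and to $I_k^j(\varphi_X)$.

Now consider the region $|y|\ge|z|$, and let $E=F[\sqrt{\Delta(w)}]$. By Kneser's theorem, the simply connected cover of $G$ is transitive on the $F$-points of each set $\Delta=a\neq0$. The group $M(F)$ multiplies $\Delta$ by arbitrary squares. So the vectors $w$ with a given $E$ form one $M(F)$-orbit. This orbit meets the summand $\operatorname{Sym}^3$ in \eqref{decomp}, on which $\Phi$ takes values in $\fh_0$ and $\Delta$ is a multiple of the discriminant.

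Hence $\mathbf m(w,z)$ is conjugate to an element $t\in T_E^\sharp$, and $2\Phi(w)/z$ is conjugate to an element of $\ft_E^\sharp$. By Proposition \ref{descent}, only the field of the rational pair contributes. For that field the fibres of $\Phi$ are compact, so both integrands have compact support. In particular the bound on $\|w\|$ plays no role for large $k$.

The measure $|\nu|^{-(\ell+1)/2}dw\,dz$ is invariant under $M(F)$. By homogeneity, $dw$ is $|y|^{\ell-1}dy$ times an invariant measure on the level sets of $\Delta$. In the coordinate $u=z+y\in E^\times$, where $t=u/\bar u$, the measure therefore becomes a constant times $|y^2/\nu|^{(\ell-1)/2}d^\times u$. On $T_E^\sharp$ we have $|y^2/\nu|=1$. So the region contributes $b'_E\Orb(f)$ to $I(f)$, with $b'_E>0$.

The function $\varphi_X$ sees only the part $|y|=|z|$ of the region. There the two measures coincide, and the map $y/z\mapsto t$ has Jacobian of absolute value one. So its contribution is $b'_E\Orb(\varphi_X)$, with the same constant.
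\end{proof}

\begin{theorem}\label{rootnumber}
The number $\iota(f)$ is a positive multiple of $\epsilon(1/2,\pi,\rho)$.
\end{theorem}

\begin{proof}
Let $\phi_N$ be the characteristic function of $\{\|w\|\le1,\ |z|\le1\}$ in $N$, and let $\mathbf v$ be a vector of $\pi$. Let $h_s\in\Pi(s)$ be supported on $Pn_\beta N$, with $h_s(n_\beta n)=\phi_N(n)\mathbf v$. The value $\mathcal A(s)h_s(n_\beta)$ is the integral of $h_s$ over the opposite radical.

We parametrize that radical by $n\mapsto\bar n$. The Jacobian of this map is $\delta_P(\mathbf m)^{-1}$, and $\delta_P=|\beta|^{\ell+1}$. Hence
\[
\mathcal A(s)h_s(n_\beta)=\int_N\phi_N(n)\,|\beta(\mathbf m)|^{s-(\ell+1)/2}\,\sigma(\mathbf m)\mathbf v\,dn .
\]
Since $h_s(n_\beta)=\mathbf v$ and $f$ is a sum of matrix coefficients, \eqref{residue} and Lemma \ref{bruhat} show that
\[
\lim_{s\to0}\,(1-q^{-4s})\int\phi_N\,f(\mathbf m(w,z))\,|\nu|^{s-(\ell+1)/2}\,dw\,dz
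\]
is a positive multiple of $\epsilon(1/2,\pi,\rho)\,d(\pi)$.

On the support of $f\circ\mathbf m$, either $|y|<|z|$ or $E$ is a field. In both cases $|z|^2\le|\nu|$, so the condition $|z|\le1$ is automatic when $v(\nu)\ge0$. After rescaling $(w,z)$, the coefficient of $q^{-(4k+j)s}$ in the integral is $I_k^j(f)$. The limit is therefore $I(f)$.
\end{proof}

\section{Comparison of the two expansions}\label{compare}

\subsection{A linear relation}

\begin{proposition}\label{line}
Let $X$ be admissible. If $\pi$ is of type \textup{(I)}, then $\delta(f)=\delta(\varphi_X)$ and $\iota(f)=\iota(\varphi_X)$. Otherwise
\[
\iota(f)-\iota(\varphi_X)=b_E\big(\delta(f)-\delta(\varphi_X)\big),
\]
where $b_E>0$ depends only on $F$, $G$ and $E$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{Jdiff}, Proposition \ref{Idiff} and Corollary \ref{ratio}.

For the second, let $\pm\mu$ be the tame rational pair and $L$ its centralizer. The roots outside $L$ are the $\pm\alpha$ with $\alpha(\mu)=1$. The other weights are the corresponding $\pm(\mu-\alpha^\vee)$. Since $|x_\mu|\le1$ and $X$ is admissible, $|x_{\mu-\alpha^\vee}|=|\alpha(X)|$. Hence $P(\pi)^2=D^G(X)/D^L(X)$.

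With the formula for $d(\pi)$ in Theorem \ref{multiplicity}, this gives $P(\pi)/d(\pi)=r(\pi)$. So \eqref{Jdiff} and Proposition \ref{Idiff} give the relation, with $b_E=b'_E\vol(T_E)/C_1$.
\end{proof}

\subsection{A test case}

\begin{lemma}\label{test}
If $E$ is unramified, then $b_E=(q+1)^2/4q$.
\end{lemma}

\begin{proof}
Since $b_E$ does not depend on $\pi$, it suffices to treat one representation of type (U). In the Weyl group of $L_0$, let $w$ be a $5$-cycle for $D_6$ and an element of order $9$ for $E_7$. Let $S$ be the unramified torus on which Frobenius acts by $-w$. The characteristic polynomial of $-w$ is
\[
(t^5+1)(t+1)\qquad\text{or}\qquad(t^6-t^3+1)(t+1).
\]
Its value at $1$ is $4$ or $2$, which is the order of $\pi_1(G)$. So $S$ is elliptic and satisfies \eqref{single}. Let $\theta$ be a regular character of depth zero. Then $X_+=0$, and $\pi(S,\theta)$ is of type (U), with rational pair $\pm\mu_0$.

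No root, and no other weight, is proportional to $\mu_0$. So besides a generic $X$ there is an admissible $X'$ with $|x'_{\mu_0}|<1$. By Propositions \ref{values} and \ref{line}, two points of the form
\[
\varepsilon_1\cdot(1,1)\qquad\text{and}\qquad\varepsilon_2\cdot\Big(\frac{q-1}{q+1},\frac{q-1}2\Big),\qquad\varepsilon_1,\varepsilon_2=\pm1,
\]
lie on a line of slope $b_E$. If $\varepsilon_1=\varepsilon_2$, this slope is negative, which is impossible. Hence $\varepsilon_1=-\varepsilon_2$, and the slope is $(q+1)^2/4q$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{explicit}}

Genericity and finiteness were proved in Theorem \ref{multiplicity}. The number $\delta(f)=2m(\pi)-1$ is an odd integer, and it is positive exactly when $m(\pi)\neq0$. By Theorem \ref{rootnumber}, it remains to show that $\iota(f)$ and $\delta(f)$ have the same sign. Take $X$ generic.

If $\pi$ is of type (I), Propositions \ref{values}(1) and \ref{line} give $\delta(f)=\iota(f)=\gamma(Q_X)$. This also proves Theorem \ref{explicit}.

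If $\pi$ is of type (R), Propositions \ref{values}(2) and \ref{line} give $\iota(f)=b_E\,\delta(f)$ with $b_E>0$.

If $\pi$ is of type (U), put $\varepsilon=\gamma(Q_X)$. Propositions \ref{values}(1) and \ref{line} give
\[
\iota(f)=\varepsilon+b_E\big(\delta(f)-\varepsilon\big),
\]
and $b_E>1$ by Lemma \ref{test}. If $\delta(f)=\varepsilon$, then $\iota(f)=\varepsilon$. Otherwise $\delta(f)-\varepsilon$ has absolute value at least $2$ and has the sign of $\delta(f)$. The second term then dominates, and $\iota(f)$ has the sign of $\delta(f)$. \qed

\end{document}
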